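\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Which twins of Hessenberg varieties are K\"ahler?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twin of a regular semisimple Hessenberg variety is a manifold of isospectral Hermitian matrices. It has the Betti numbers of a smooth projective variety, and its cohomology realizes a unicellular LLT polynomial. We show that a twin has the real cohomology algebra of a compact K\"ahler manifold only in the obvious case, where it is a disjoint union of products of flag manifolds. This also decides when a Hessenberg variety and its twin are diffeomorphic. Moreover, we classify the cohomologically symplectic twins and find that almost all twins admit no symplectic structure.
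\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$ and put $[n]=\{1,\dots,n\}$. By a Hessenberg function we mean a weakly increasing map $h\colon[n]\to[n]$ with $j\le h(j)$ for every $j$. Its indifference graph $G_h$ has vertex set $[n]$, and two vertices $i<j$ are adjacent when $j\le h(i)$. We write $E$ for the edge set of $G_h$ and set $d=|E|$.

Let $S$ be a real diagonal matrix of size $n$ with simple spectrum. Two closed manifolds of dimension $2d$ are attached to $h$. The first is the regular semisimple Hessenberg variety
\[
 X(h)=\{(V_1\subset\dots\subset V_n=\C^n)\mid \dim V_i=i,\ SV_i\subset V_{h(i)}\text{ for all }i\},
\]
which is smooth and projective \cite{DPS}. The second is its \emph{twin}
\[
 Y(h)=\{A\mid A\text{ is Hermitian with the same spectrum as }S,\ A_{ij}=0\text{ for }i>h(j)\}.
\]
The tridiagonal case goes back to Bloch--Flaschka--Ratiu \cite{BFR}, and the general case is due to Ayzenberg--Buchstaber \cite{AB}.

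In several respects $Y(h)$ behaves like a projective variety. It has the same Betti numbers as $X(h)$, and it carries a torus action of GKM type \cite{AB}. Its cohomology is a representation of the symmetric group whose Frobenius characteristic is a unicellular LLT polynomial \cite{MS,PS}. Twins for different $h$ are related by blow-ups \cite{KL}. On the other hand, the cohomology rings of $X(h)$ and $Y(h)$ need not be isomorphic \cite[Remark 3.11]{AB}.

This raises the question of when $Y(h)$ is diffeomorphic to $X(h)$, or to any projective variety at all. As far as we know, it has not been answered for general $h$. We answer it completely, without requiring any compatibility with the torus action.

\begin{theorem}\label{thm:main}
The following conditions on $h$ are equivalent.
\begin{enumerate}
\item $G_h$ is a disjoint union of complete graphs.
\item $Y(h)$ is diffeomorphic to $X(h)$.
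\item $H^*(Y(h);\R)$ and $H^*(X(h);\R)$ are isomorphic as graded algebras.
\item $Y(h)$ is homotopy equivalent to a compact K\"ahler manifold.
\item $H^*(Y(h);\R)$ is isomorphic, as a graded algebra, to the real cohomology of a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

A closed manifold of dimension $2d$ is \emph{cohomologically symplectic} if some real class of degree two has nonzero $d$-th power on every component. The first step towards Theorem~\ref{thm:main} is the following. Blocks of a graph are recalled in Section~\ref{sect:blocks}.

\begin{theorem}\label{thm:symp}
The twin $Y(h)$ is cohomologically symplectic if and only if every block of $G_h$ is complete. In particular, $Y(h)$ admits no symplectic structure if some block is not complete.
\end{theorem}

The proportion of Hessenberg functions with all blocks complete tends to zero exponentially (Remark~\ref{rem:count}). We do not decide whether the twins that are cohomologically symplectic but not K\"ahler carry symplectic forms.

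Both theorems rest on the observation that the GKM graph gives $H^*(Y(h))$ one grading for each block of $G_h$. We show that a Hodge structure on this algebra would have to preserve certain homogeneous pieces of $H^2$, and that this contradicts the Hodge--Riemann relations. The method of detecting Hodge substructures through the cup product is due to Deligne and Voisin \cite{V04,V08}. Our description of $H^2(Y(h))$ is the counterpart of the description of $H^2(X(h))$ by Ayzenberg--Masuda--Sato \cite{AMS}, and we include a short proof of it.

The plan of the paper is the following. Section~\ref{sect:blocks} fixes the terminology on blocks. In Section~\ref{sect:gkm} we construct the gradings and determine $H^2$. Theorem~\ref{thm:symp} is proved in Section~\ref{sect:symp}. We study derivations of the cohomology algebra in Section~\ref{sect:der} and prove Theorem~\ref{thm:main} in Section~\ref{sect:main}. The appendix proves a general fact on gradings of the cohomology of a K\"ahler manifold. From now on cohomology has real coefficients.

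\section{Blocks of an indifference graph}\label{sect:blocks}

If $\{i,j\}\in E$ and $i<j$, then the interval $[i,j]$ is a clique of $G_h$. In particular, the connected components of $G_h$ are intervals.

\begin{definition}
A vertex $v$ is a \emph{break point} if there is no edge $\{i,j\}$ with $i<v<j$. A \emph{block} is an interval $B=[p,q]$ that contains an edge and whose ends $p<q$ are consecutive break points. We write $E(B)$ for the set of edges in $B$ and put $d_B=|E(B)|$. The block is \emph{complete} if $d_B=\binom{|B|}{2}$. A block with two vertices is a \emph{bridge}. A bridge is \emph{pendant} if it contains an end of its connected component.
\end{definition}

These are the usual blocks of graph theory, with isolated vertices discarded. Each edge lies in exactly one block, and two blocks share at most one vertex. If $v$ is an interior vertex of a block, then $\{v-1,v,v+1\}$ is a clique. Condition (1) of Theorem~\ref{thm:main} says that all blocks are complete and that no component contains two blocks.

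\begin{example}
For $h=(3,4,4,5,7,7,7)$ the blocks are $[1,4]$, $[4,5]$ and $[5,7]$. The first is not complete, and the second is a bridge that is not pendant.
\end{example}

\begin{remark}\label{rem:count}
For $m\ge2$ there are $2^{m-2}$ connected graphs $G_h$ on $[m]$ with all blocks complete, one for each set of interior break points. Hence the Hessenberg functions with all blocks complete have generating function $(1-2x)/(1-3x+x^2)$. Their number grows like $((3+\sqrt5)/2)^n$, whereas the number of all Hessenberg functions on $[n]$ is the $n$-th Catalan number.
\end{remark}

\section{Graph cohomology of the twin}\label{sect:gkm}

The torus $T$ of diagonal unitary matrices acts on $Y(h)$ by conjugation. The fixed points are the diagonal matrices, which we index by the symmetric group $\Sg_n$. We use the following result.

\begin{theorem}[{\cite[Theorem 3.10 and Proposition 5.3]{AB}}, \cite{GKM}]\label{thm:AB}
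The cohomology of $Y(h)$ vanishes in odd degrees. The algebra $H^*_T(Y(h))$ is isomorphic to the algebra of maps $f\colon\Sg_n\to\R[t_1,\dots,t_n]$ satisfying
\begin{equation}\label{eq:gkm}
 f(w)\equiv f(w(i,j))\pmod{t_i-t_j}\qquad\text{for all $w$ and all }\{i,j\}\in E,
\end{equation}
where $\deg t_i=2$. The algebra $H^*(Y(h))$ is its quotient by the ideal $(t_1,\dots,t_n)$.
\end{theorem}

We identify an edge with the corresponding transposition, and call $t_i-t_j$ the label of the edge $\{i,j\}$, where $i<j$. Let $W$ be the subgroup of $\Sg_n$ generated by $E$. It is the product of the symmetric groups $\Sg_V$ over the components $V$ of $G_h$. The congruences \eqref{eq:gkm} only relate elements of the same coset $wW$, and they are invariant under left translation. Thus the connected components of $Y(h)$ correspond to these cosets, and they all have the same cohomology algebra. We denote this algebra by $H$.

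For a block $B$ let $U_B$ be the span of the $t_i-t_j$ with $i,j\in B$. The span $U$ of all the labels is the direct sum of the $U_B$. Let $R$ be the algebra of maps $W\to\Sym U$ satisfying \eqref{eq:gkm}. Splitting off a complement of $U$ in the span of $t_1,\dots,t_n$, we obtain
\[
 H=R/UR .
\]

The algebra $\Sym U=\bigotimes_B\Sym U_B$ has one polynomial degree for each block, which we call the \emph{$B$-degree}. Every label is homogeneous for all of these degrees. Therefore $R$ and $H$ are multigraded. Let $N_B$ be the part of $H^2$ of $B$-degree one, so that
\[
 H^2=\bigoplus_B N_B .
\]
An element of $N_B$ is represented by a map $f\colon W\to U_B$ in $R$, which is unique up to a constant. If an edge $s$ is not in $B$, then its label is not in $U_B$. So \eqref{eq:gkm} gives
\begin{equation}\label{eq:inv}
 f(ws)=f(w)\qquad\text{for } s\in E\setminus E(B).
\end{equation}

To detect nonzero classes we use the following functionals. For $F\subset E$, let $W_F$ be the group generated by $F$ and let $\pi_F$ be the product of the labels of $F$. For $w\in W$ and $f\in R$ set
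\[
 I_{F,w}(f)=\frac1{\pi_F}\sum_{u\in W_F}\sgn(u)f(wu).
\]
Pairing $u$ with $us$ shows that the sum is divisible by the label of each $s\in F$. The labels are pairwise coprime, so $I_{F,w}(f)$ is a polynomial. The map $I_{F,w}$ is linear over $\Sym U$ and lowers the polynomial degree by $|F|$. Hence it induces a linear map $H^{2|F|}\to\R$, for which we keep the same notation.

\begin{lemma}\label{lem:top}
The map $I_{E,e}\colon H^{2d}\to\R$ is an isomorphism, and $H^{2d}$ has $B$-degree $d_B$. Every element of $H$ of $B$-degree greater than $d_B$ is zero.
\end{lemma}

\begin{proof}
Let $\theta\in R$ take the value $\pi_E$ at the identity $e$ and vanish elsewhere. Then $I_{E,e}(\theta)=1$, and $\theta$ has $B$-degree $d_B$. Since $H$ is the cohomology of a closed connected $2d$-manifold and $H^{2d}\ne0$, the class $\theta$ spans $H^{2d}$ and Poincar\'e duality holds. So every nonzero multihomogeneous class can be multiplied into $\theta$, which proves the last claim.
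\end{proof}

Let $B=[p,q]$ be a block in the component $V=[l,r]$, and let $\rho_B\colon V\to B$ send each vertex to the nearest vertex of $B$. For $a=(a_k)\in\R^V$ with $\sum_k a_k=0$ define
\[
 f_a(w)=\sum_{i\in V}a_{w(i)}\,t_{\rho_B(i)}\ \in U_B.
\]
For an edge $\{i,j\}$ in $V$ we have
\begin{equation}\label{eq:fa}
 f_a(w)-f_a(w(i,j))=(a_{w(i)}-a_{w(j)})(t_{\rho_B(i)}-t_{\rho_B(j)}),
\end{equation}
and $\rho_B(i)=\rho_B(j)$ unless the edge lies in $B$. Hence $f_a\in R$.

\begin{lemma}[cf.\ \cite{AMS}]\label{lem:H2}
Let $B=[p,q]$ be a block in the component $V=[l,r]$.
\begin{enumerate}
\item If $B$ is a bridge, then $N_B$ is the space of maps $w\mapsto\varphi(w([l,p]))(t_p-t_q)$ modulo constants, where $\varphi$ is any real function on the subsets of $V$ of size $p-l+1$. In particular $\dim N_B\ge|V|-1$.
\item If $|B|\ge3$, then $a\mapsto f_a$ is an isomorphism from the sum-zero vectors in $\R^V$ onto $N_B$.
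\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a bridge, the congruence for the edge $B$ holds for every map $W\to U_B$. So (1) follows from \eqref{eq:inv}.

Suppose that $|B|\ge3$. Injectivity follows from \eqref{eq:fa}. Let $f=\sum_{i\in B}f_it_i$ represent an element of $N_B$. The function $f_i$ is invariant under right multiplication by every edge not containing $i$, and by every edge outside $B$. Moreover $f_i+f_{i+1}$ is invariant under $(i,i+1)$ for $p\le i<q$.

If $p<i<q$, then $V\setminus\{i\}$ is connected, because $\{i-1,i+1\}\in E$. Thus $f_i(w)=g_i(w(i))$ for a function $g_i$ on $V$. When $i$ and $i+1$ are both interior, the invariance of $f_i+f_{i+1}$ shows that $g_i-g_{i+1}$ is constant. After subtracting a suitable $f_a$, we may therefore assume that $f_i$ is constant for $p<i<q$. Then $f_p$ is invariant under $(p,p+1)$, since $f_p+f_{p+1}$ is. It is also invariant under all other adjacent transpositions in $W$, so it is constant. The same holds for $f_q$.
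\end{proof}

\section{Proof of the cohomologically symplectic criterion}\label{sect:symp}

We recall a classical identity. Let $b_i$ $(i\in B)$ and $c$ be indeterminates. Then
\begin{equation}\label{eq:vand}
 \sum_{u\in\Sg_B}\sgn(u)\Bigl(c+\sum_{i\in B}b_{u(i)}t_i\Bigr)^m=
 \begin{cases}
 0&\text{if }m<\binom{|B|}2,\\[2pt]
 \kappa\prod_{i<j}(b_i-b_j)(t_i-t_j)&\text{if }m=\binom{|B|}2,
 \end{cases}
\end{equation}
where the product runs over pairs in $B$ and $\kappa=m!/\prod_{k<|B|}k!$. Indeed, the coefficient of each power of $c$ is alternating in the $b_i$ and in the $t_i$, and $\kappa$ is found by comparing leading terms. For $u\in\Sg_B$, the value $f_a(wu)$ has the form $c+\sum_{i\in B}b_{u(i)}t_i$, with $b_i=a_{w(i)}$ and with $c$ independent of $u$. So for a complete block $B$ we get
\begin{equation}\label{eq:vol}
 I_{E(B),w}(f_a^{\,d_B})=\kappa\prod_{i<j\text{ in }B}(a_{w(i)}-a_{w(j)}).
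\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Let $\omega=\sum_B\omega_B$ with $\omega_B\in N_B$. By Lemma~\ref{lem:top}, $\omega^d$ is a multiple of $\prod_B\omega_B^{d_B}$.

Suppose that a block $B$ is not complete. Then $|B|\ge3$, so $\omega_B$ is represented by some $f_a$. By \eqref{eq:inv}, the representatives of the other $\omega_{B'}$ are constant on each coset $w\Sg_B$. Since $d_B<\binom{|B|}2$, it follows from \eqref{eq:vand} that each coset contributes zero to $I_{E,e}(\prod_{B'}\omega_{B'}^{d_{B'}})$. Hence $\omega^d=0$.

Suppose next that all blocks are complete. For a block $B=[p,q]$ and $p\le k<j\le q$ put
\[
 \eta^B_{k,j}(w)=t_{\rho_B(w^{-1}(k))}-t_j .
\]
This map differs from some $f_a$ by a constant, so it lies in $R$. There are $d$ such maps in all. If their product is nonzero at $w$, then $w^{-1}(k)\le k$ whenever $k$ is not the last vertex of its component, and this forces $w=e$. At $e$ the product equals $\pi_E$. Thus the generator $\theta$ of $H^{2d}$ is a product of $d$ classes of degree two. By polarization, $\omega^d\ne0$ for some $\omega\in H^2$.
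\end{proof}

\section{Derivations of the cohomology algebra}\label{sect:der}

A derivation of $H$ will always be assumed to preserve the cohomological degree. For distinct blocks $B$ and $B'$, we write $B\to B'$ if some derivation of $H$ has a nonzero component $N_B\to N_{B'}$.

\begin{proposition}\label{prop:der}
Assume that all blocks are complete and that $B\to B'$. Then $B'$ is a bridge that meets $B$. If $B$ is also a bridge, then $B$ is pendant.
\end{proposition}

\begin{proof}
The multihomogeneous components of a derivation are derivations. So there is a derivation $\delta$ with $0\ne\delta(N_B)\subset N_{B'}$. For $x\in N_B$ we have $x^{d_B+1}=0$ by Lemma~\ref{lem:top}. Applying $\delta$ gives
\begin{equation}\label{eq:key}
 x^{d_B}\,\delta(x)=0\qquad\text{for all }x\in N_B.
\end{equation}

Suppose that $B'$ is disjoint from $B$ or has at least three vertices. Then $B'$ contains an edge $s$ disjoint from $B$. For $F=E(B)\cup\{s\}$ we have $W_F=\Sg_B\times\langle s\rangle$. By \eqref{eq:inv} and \eqref{eq:key},
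\[
 0=I_{F,w}\bigl(x^{d_B}\delta(x)\bigr)=I_{E(B),w}(x^{d_B})\cdot I_{\{s\},w}(\delta(x)).
\]
The first factor is a nonzero polynomial function of $x$. This follows from \eqref{eq:vol}, or from Lemma~\ref{lem:H2}(1) if $B$ is a bridge. Hence $I_{\{s\},w}(\delta(x))=0$ for all $w$ and $x$, that is, $\delta(x)$ is invariant under $s$. If $B'$ is a bridge, then $\delta(x)$ is constant by \eqref{eq:inv}. Otherwise $\delta(x)=f_a$ for some $a$, and \eqref{eq:fa} gives $a=0$. In both cases $\delta(N_B)=0$, a contradiction. This proves the first assertion.

Now let $B$ and $B'$ be bridges that meet, and suppose that $B$ is not pendant. Reversing the order of $[n]$ if necessary, we may assume that $B=\{j-1,j\}$ and $B'=\{j,j+1\}$ lie in the component $V=[l,r]$, with $l<j-1$. Let $\varphi$ and $\psi$ be functions representing $x$ and $\delta(x)$ as in Lemma~\ref{lem:H2}(1). The difference of any two values of $\psi$ is a linear form in $\varphi$.

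Take $C\subset V$ with $|C|=j-l\ge2$, distinct elements $k,k'\in V\setminus C$, and $m\in C$. Put $A=C\setminus\{m\}$. For $z\in\{k,k',m\}$ set
\[
 P_z=\varphi(A\cup\{z\}),\qquad Q_z=\psi\bigl((A\cup\{k,k',m\})\setminus\{z\}\bigr).
\]
Choose $w\in W$ with $w([l,j-2])=A$ and $w([j-1,j+1])=\{k,k',m\}$. Up to sign, $I_{\{B,B'\},w}(x\,\delta(x))$ is the determinant with rows $(1,P_z,Q_z)$. So \eqref{eq:key} yields
\[
 (P_k-P_{k'})(Q_k-Q_m)=(P_k-P_m)(Q_k-Q_{k'}).
\]
This is an identity of polynomials in $\varphi$, and the linear forms $P_k-P_{k'}$ and $P_k-P_m$ are independent. Hence the form
\[
 Q_k-Q_{k'}=\psi(C\cup\{k'\})-\psi(C\cup\{k\})
\]
is a scalar multiple of $P_k-P_{k'}$. It does not depend on $m$, whereas two choices of $m\in C$ give independent forms $P_k-P_{k'}$. So it vanishes. Since $C$, $k$ and $k'$ are arbitrary, $\psi$ is constant. Again $\delta(N_B)=0$, a contradiction.
\end{proof}

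\section{Proof of the K\"ahler criterion}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G_h$ is a disjoint union of complete graphs of sizes $n_1,\dots,n_c$. Then both $X(h)$ and $Y(h)$ consist of $n!/(n_1!\cdots n_c!)$ copies of the product of the flag manifolds of $\C^{n_1},\dots,\C^{n_c}$. So (1) implies (2). Since $X(h)$ is smooth and projective, (2) implies (3) and (4), and each of these implies (5). It remains to show that (5) implies (1).

Assume (5). Comparing the factors cut out by the primitive idempotents, we may identify $H$ with the cohomology of a connected compact K\"ahler manifold of complex dimension $d$. Let $\omega$ be a K\"ahler class. Since $\omega^d\ne0$, all blocks are complete by Theorem~\ref{thm:symp}. Suppose that some component $V$ of $G_h$ contains at least two blocks. Then $d\ge2$, and we shall derive a contradiction.

Let $J$ be the real operator on $H$ that acts on $H^{p,q}$ by $\sqrt{-1}\,(p-q)$. It is a derivation. Write $H^2=H'\oplus H''$, where $H'$ consists of the real classes of type $(1,1)$ and $H''$ of the real classes in $H^{2,0}\oplus H^{0,2}$. Every $J$-stable subspace $N\subset H^2$ satisfies
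\begin{equation}\label{eq:split}
 N=(N\cap H')\oplus(N\cap H'').
\end{equation}
Consider the form $Q(x,y)=\int xy\,\omega^{d-2}$ on $H^2$. The spaces $H'$ and $H''$ are orthogonal for $Q$. By the Hodge--Riemann relations, $Q$ is positive definite on $H''$ and has signature $(1,\dim H'-1)$ on $H'$. By Lemma~\ref{lem:top}, $Q$ vanishes identically on $N_B$ for every bridge $B$.

\medskip
\emph{Case 1: $V$ contains a bridge and $|V|\ge4$.}
Choose a bridge $B$ in $V$. If $B$ is pendant and meets another bridge, replace it by that bridge, which is not pendant because $|V|\ge4$. By Proposition~\ref{prop:der} there is now no $B'$ with $B\to B'$. So $N_B$ is $J$-stable. As $N_B$ is isotropic, \eqref{eq:split} gives $\dim N_B\le1$. This contradicts Lemma~\ref{lem:H2}(1).

\medskip
\emph{Case 2: $|V|=3$.}
Then $V$ consists of two bridges $B$ and $B'$, and $\dim N_B=\dim N_{B'}=2$. Let $N=N_B\oplus N_{B'}$, and let $N'$ be the sum of the spaces attached to the other blocks. Both are $J$-stable by Proposition~\ref{prop:der}. Write $\omega=\omega_1+\omega_2$ with $\omega_1\in N$ and $\omega_2\in N'$. Then $J\omega_1=0$, so $\omega_1\in H'$. By Lemma~\ref{lem:top} we have $\omega_1^3=0$ and $\omega_2^{d-1}=0$. Hence
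\[
 0<\int\omega^d=\binom d2\int\omega_1^2\,\omega_2^{d-2}=\binom d2Q(\omega_1,\omega_1).
\]
Thus $Q$ is nondegenerate on $N\cap H'$, with exactly one positive square. The space $N\cap H''$ has even dimension, because $J^2=-4$ on it. So $Q$ has signature $(1,3)$ or $(3,1)$ on $N$. Such a form has no isotropic plane, but $N_B$ is one.

\medskip
\emph{Case 3: $V$ contains no bridge.}
Let $B$ be a block in $V$. By Proposition~\ref{prop:der}, both $N_B$ and $\bigoplus_{B'\ne B}N_{B'}$ are $J$-stable. We apply Proposition~\ref{prop:grading} to the $B$-degree, with $m=d_B$. It shows that the classes $x^{d_B}$ with $x\in N_B$ all lie on one line. Therefore the polynomial functions \eqref{eq:vol} of $a$ are proportional to each other as $w$ ranges over $W$. But $B\ne V$, so the set $w(B)$ varies with $w$, and different sets give products with different linear factors. This is a contradiction.

\medskip
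Hence no component contains two blocks, and (1) holds.
\end{proof}

\begin{remark}
Real coefficients are needed in conditions (3) and (5). For $h=(2,3,3)$, both $X(h)$ and $Y(h)$ are $4$-manifolds with even Betti numbers $1,4,1$. Their complex cohomology algebras are isomorphic, since each is determined by a nondegenerate quadratic form of rank four.
\end{remark}

\appendix
\section{Gradings on the cohomology of a K\"ahler manifold}

The following statement is in the spirit of the $SL_2$-orbit theorem of Cattani--Kaplan--Schmid \cite{CKS}. We give a direct proof by linear algebra. As above, $J$ acts on $H^{p,q}$ by $\sqrt{-1}\,(p-q)$.

\begin{proposition}\label{prop:grading}
Let $H$ be the real cohomology of a connected compact K\"ahler manifold of complex dimension $d$ with no odd cohomology. Let $H=\bigoplus_{i=0}^mH_{(i)}$ be an algebra grading, compatible with the cohomological degree, such that $H^{2d}\subset H_{(m)}$. Assume that $H^2=H^2_{(0)}\oplus H^2_{(1)}$ and that both summands are $J$-stable. Then the products of $m$ elements of $H^2_{(1)}$ span a space of dimension at most one.
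\end{proposition}

\begin{proof}
Let $L$ be multiplication by a K\"ahler class $\omega$, and let $K$ act on $H^k$ by $k-d$. We use the following standard facts (see \cite[Sections 1.2, 3.1 and 3.2]{Huy}). The Hodge star defines an inner product $\langle x,y\rangle=\int x\cdot{*y}$ on $H$. The adjoint $\Lambda$ of $L$ satisfies $[L,\Lambda]=K$, so $(L,K,\Lambda)$ is an $\mathfrak{sl}_2$-triple. Finally, Weil's formula \cite[Proposition 1.2.31]{Huy} says that, up to a sign depending only on the degree,
\begin{equation}\label{eq:weil}
 *=\sigma\circ\exp(\pi J/2),\qquad\text{where }\sigma=e^Le^{-\Lambda}e^L .
\end{equation}

Let $\Gamma$ be the derivation acting on $H_{(i)}$ by $i$. We first pass to a subalgebra on which $\Gamma$ and $J$ commute. Let $\mathfrak k$ be the space of degree-preserving derivations that vanish on $H^2$, and put
\[
 M=\{x\in H\mid \xi x=0\text{ for all }\xi\in\mathfrak k\}.
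\]
This is a graded subalgebra containing $H^2$. It is stable under $\Gamma$ and $J$, because they normalize $\mathfrak k$. Each $\xi\in\mathfrak k$ commutes with $L$ and $K$, and hence with $\Lambda$. So $M$ is stable under $\Lambda$ and $*$ as well. By hypothesis $[\Gamma,J]\in\mathfrak k$, so $\Gamma$ and $J$ commute on $M$. From now on all operators are restricted to $M$.

Put $D=\Gamma-m/2$. Let $L_1$ be multiplication by the component $\omega_1$ of $\omega$ in $H^2_{(1)}$. Then
\[
 [D,K]=0,\qquad [D,L]=L_1,\qquad [D,L_1]=L_1,\qquad [L,L_1]=0 .
\]
Under the adjoint action of $(L,K,\Lambda)$, the operator $D$ has weight zero and is killed by $(\ad L)^2$. So $D=D_0+D_2$, where $D_0$ is invariant and $D_2$ lies in a sum of three-dimensional irreducible representations. Conjugation by $\sigma$ fixes $D_0$ and changes the sign of $D_2$.

Since $H^{2d}\subset H_{(m)}$, the operator $D$ is skew for the Poincar\'e pairing. It commutes with $J$, so \eqref{eq:weil} shows that its adjoint is
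\[
 D^\dagger=-\sigma^{-1}D\sigma=-D_0+D_2 .
\]
In particular $[D^\dagger,L]=L_1$, and taking adjoints gives $[\Lambda,D]=L_1^\dagger$. Also
\[
 [L_1,\Lambda]=[\Lambda,[L,D_2]]=2D_2=D+D^\dagger .
\]
Applying $\ad\Lambda$ to the relation $[D,L_1]=L_1$, we obtain
\begin{equation}\label{eq:comm}
 [L_1,L_1^\dagger]=D+D^\dagger-P,\qquad\text{where }P=[D,D^\dagger].
\end{equation}

We show that $P=0$. Give the operators on $M$ the inner product $(A,A')=\tr(A{A'}^\dagger)$, for which $\ad D^\dagger$ is adjoint to $\ad D$. The operator $P$ is self-adjoint, and $\tr(PD)=\tr(PD^\dagger)=0$. So \eqref{eq:comm} gives
\[
 -\|P\|^2=\tr\bigl(P[L_1,L_1^\dagger]\bigr)=([P,L_1],L_1)
 =\|[D^\dagger,L_1]\|^2-\|[D,L_1]\|^2 .
\]
On the other hand, $([D^\dagger,L_1],L_1)=(L_1,[D,L_1])=\|L_1\|^2$. By the Cauchy--Schwarz inequality, $\|[D^\dagger,L_1]\|\ge\|L_1\|=\|[D,L_1]\|$. Hence $P=0$.

Thus $D$ is normal with real eigenvalues, so $D=D^\dagger$. By \eqref{eq:comm}, $(L_1,2D,L_1^\dagger)$ is an $\mathfrak{sl}_2$-triple on $M$. The operator $2D$ acts on $M\cap H_{(i)}$ by $2i-m$, so
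\[
 L_1^m\colon M\cap H_{(0)}\longrightarrow M\cap H_{(m)}
\]
is bijective. A product of $m$ elements of $H^2_{(1)}$ lies in $M\cap H_{(m)}$ and has degree $2m$. It therefore lies in $L_1^m(H^0)=\R\,\omega_1^m$.
\end{proof}

\end{document}
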